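\documentclass[11pt, leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=red]{hyperref}

\calclayout
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Cc}{\mathscr{C}_c^\infty}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
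\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[A short proof of the non-divergence Kato estimate]{A short proof of the Kato estimate for elliptic operators in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Escauriaza, Hidalgo-Palencia and Hofmann proved the Kato square root estimate for $L=-\sum_{i,j=1}^n a_{ij}D_iD_j$ and for its normalized adjoint, when the coefficients are real and smooth and the global adjoint solution is an $A_2$ weight. We give a short proof of their theorem. It uses no heat kernel bounds, no off-diagonal estimates and no $T(b)$ argument. The main step is an energy estimate for the difference between the resolvent of $L$ and a mollifier, averaged over many scales. The proof also applies to a natural realization of $L$ when the coefficients are only measurable.
\end{abstract}

\maketitle

\tableofcontents

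\section{Introduction and main result}\label{sec:intro}

Kato's square root problem for elliptic operators in divergence form was solved on the line in \cite{CMcM} and in all dimensions in \cite{AHLMcT}. The solution was extended in \cite{CUR} to operators whose ellipticity degenerates like an $A_2$ weight. For operators in non-divergence form, the one-dimensional case goes back to \cite{KM}, and a bounded holomorphic functional calculus was obtained in \cite{DY} for coefficients with small BMO norm. In higher dimensions, Escauriaza, Hidalgo-Palencia and Hofmann \cite{EHH} posed the square root problem in the $L^2$ space of the global adjoint solution, and solved it when that solution belongs to $A_2$. Their theorem is the starting point of the endpoint estimates for Riesz transforms in \cite{SZ}.

The only earlier proof of this theorem that we know of is the one in \cite{EHH}. It adapts the scheme of \cite{AHLMcT,CUR}: Gaussian bounds and off-diagonal estimates for the semigroups, a $T1$ reduction, and a local $T(b)$ argument based on a stopping time. The purpose of this note is to show that none of these steps is needed. We begin by describing the setting.

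Let
\begin{equation}\label{eq:L}
Lu=-\sum_{i,j=1}^n a_{ij}D_iD_ju,
\end{equation}
where $A=(a_{ij})$ is a real, symmetric, measurable matrix on $\Rn$ such that, for some $\lambda>0$,
\begin{equation}\label{eq:ell}
A(x)\xi\cdot\xi\ge\lambda\abs{\xi}^2,\qquad \abs{A(x)\xi\cdot\zeta}\le\lambda^{-1}\abs{\xi}\abs{\zeta}
\qquad(\xi,\zeta\in\Rn,\ \text{a.e. }x\in\Rn).
\end{equation}
The formal adjoint of $L$ is $L^*u=-\sum_{i,j}D_iD_j(a_{ij}u)$. Escauriaza \cite{E} constructed a non-trivial function $W\ge0$, the \emph{global non-negative adjoint solution}, which satisfies $L^*W=0$ in the sense that
\begin{equation}\label{eq:W}
\int_{\Rn}(L\phi)\,W\,dx=0\qquad\text{for all }\phi\in\Cc(\Rn).
\end{equation}

\begin{definition}
A function $w$, positive almost everywhere, is an \emph{$A_2$ weight} if
\[
[w]_{A_2}:=\sup_B\Big(\frac1{\abs B}\int_Bw\,dx\Big)\Big(\frac1{\abs B}\int_Bw^{-1}\,dx\Big)<\infty,
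\]
where $B$ ranges over the balls of $\Rn$.
\end{definition}

We assume throughout that $W\in A_2$. This and \eqref{eq:W} are the only properties of $W$ that we use. We work in the complex Hilbert space $L^2_W:=L^2(\Rn,W\,dx)$, whose inner product and norm we write as $\pair{\cdot}{\cdot}$ and $\norm{\cdot}$. For $k=1,2$, let $H^k_W$ be the space of functions whose derivatives of order at most $k$ lie in $L^2_W$. Since $W\in A_2$, mollification and truncation show that $\Cc$ is dense in $L^2_W$ and in $H^k_W$.

For $f,g\in\Cc$ we have $L(f\bar g)=\bar g\,Lf+f\,L\bar g-2A\nabla f\cdot\nabla\bar g$. By \eqref{eq:W} and density, this gives the identity on which \cite{EHH} is also based:
\begin{equation}\label{eq:id}
\pair{Lf}{g}+\pair{f}{Lg}=2\int_{\Rn}A\nabla f\cdot\nabla\bar g\;W\,dx,\qquad f,g\in H^2_W.
\end{equation}
Taking $g=f$ in \eqref{eq:id}, and using \eqref{eq:L} and \eqref{eq:ell}, we get
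\begin{equation}\label{eq:two}
\Rea\pair{Lf}{f}\ge\lambda\norm{\nabla f}^2
\qquad\text{and}\qquad
\norm{Lf}\lesssim\norm{\nabla^2f},\qquad f\in H^2_W.
\end{equation}

When the coefficients are smooth, we follow \cite{EHH} and regard $L$ as an operator on $L^2_W$ with domain
\begin{equation}\label{eq:dom}
\DD(L):=\{u\in L^2_W: Lu\in L^2_W\},
\end{equation}
where $Lu$ is taken in the sense of distributions. The \emph{normalized adjoint} $\Lt$ is the adjoint of this operator in $L^2_W$. It acts by $\Lt u=W^{-1}L^*(uW)$.

The result we prove is the main theorem of \cite{EHH}.

\begin{theorem}\label{th:main}
Let $L$ be given by \eqref{eq:L}, with smooth real coefficients satisfying \eqref{eq:ell}, and suppose that its global non-negative adjoint solution $W$ belongs to $A_2$. Then $L$ and $\Lt$ are m-accretive in $L^2_W$, both square roots have domain $H^1_W$, and
\[
\big\lVert\sqrt L\,f\big\rVert_{L^2_W}\approx\norm{\nabla f}_{L^2_W}\approx\big\lVert\sqrt{\Lt}\,f\big\rVert_{L^2_W},\qquad f\in H^1_W.
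\]
The implicit constants depend only on $n$, $\lambda$ and $[W]_{A_2}$.
\end{theorem}

The theorem follows from Lemma~\ref{lem:smooth} and Theorems~\ref{th:L} and~\ref{th:adj}.

The difficult estimate in \cite{EHH} is $\norm{\sqrt{\Lt}\,f}\lesssim\norm{\nabla f}$. We prove its dual counterpart $\norm{\nabla f}\lesssim\norm{\sqrt L\,f}$ instead, which lets us use the non-divergence structure. Let $P_t$ be a mollifier at scale $t$, and let $u_t=(I+t^2L)^{-1}f$. By the second inequality in \eqref{eq:two}, $P_tf$ is an approximate solution of the equation $u+t^2Lu=f$. The first inequality then gives
\[
\int_0^\infty\norm{\nabla(u_t-P_tf)}^2\,\frac{dt}t\lesssim\norm{\nabla f}^2.
\]
At frequencies between about $1/t$ and $N/t$, the function $P_tf$ vanishes, while $u_t$ agrees with $f$ up to an error controlled by $\sqrt L\,f$. Each frequency lies in this band for a set of $t$ of logarithmic measure $\log N$. The outcome is
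\[
(\log N)\,\norm{\nabla f}^2\le C\norm{\nabla f}^2+CN^2\norm{\sqrt L\,f}^2,
\]
and it only remains to take $N$ large.

\begin{remark}\label{rem:meas}
Smoothness is used only in Lemma~\ref{lem:smooth}, to identify the domain \eqref{eq:dom}. For measurable coefficients and any $W\in A_2$ satisfying \eqref{eq:W}, we construct an m-accretive extension $L_W$ of $L|_{H^2_W}$, and we prove the square root estimates for $L_W$ and its adjoint. We make no claim about other realizations of $L$ in that generality (compare \cite{N}). Like \cite{EHH}, we do not treat the case $W\notin A_2$.
\end{remark}

\begin{remark}
Apart from textbook facts on elliptic equations and accretive operators, we quote two results: the Littlewood--Paley inequality with an $A_2$ weight (Lemma~\ref{lem:LP}) and McIntosh's quadratic estimate (Lemma~\ref{lem:Mc}). The first does not involve $L$. The second holds for all injective m-accretive operators, including those for which the square root property fails \cite{Li,Mc72}.
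\end{remark}

\begin{remark}
Several ingredients are borrowed. The easy estimate $\norm{\sqrt L\,f}\lesssim\norm{\nabla f}$ is a resolvent version of the argument in \cite[Section 3]{EHH}. The passage from $L$ to $\Lt$ is the duality argument of Kato \cite{Ka2} and Lions \cite{Li}. It requires the form $\pair{Lf}{g}$ to be bounded on $H^1_W$, which amounts to sectoriality. This is stated without proof in \cite{EHH}. Since \eqref{eq:id} controls only the symmetric part of the form, we prove it here (Lemma~\ref{lem:form}), using a classical paraproduct estimate. The bound is close in spirit to the div-curl lemma \cite{CLMS}, which plays a similar role for the operators in \cite{EH}. The averaging over scales in Lemma~\ref{lem:lower} is reminiscent of the hole-filling technique \cite{Wid}, but we have not seen it used for a square root problem.
\end{remark}

The rest of the note is arranged as follows.
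\begin{itemize}
\item Section~\ref{sec:prelim} collects the Littlewood--Paley estimates and constructs the operator from its form.
\item Section~\ref{sec:L} proves both estimates for $\sqrt L$, and contains the main argument.
\item Section~\ref{sec:adj} deduces the estimates for $\sqrt{\Lt}$ by duality.
\end{itemize}

\subsection{Notation}

\begin{itemize}
\item We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n$, $\lambda$, $[W]_{A_2}$ and some fixed Schwartz functions, and $a\approx b$ if $a\lesssim b\lesssim a$.
\item $B_r(x)$ is the open ball with center $x$ and radius $r$, $\one_E$ is the indicator function of $E$, and $W(E):=\int_EW\,dx$.
\item $\MM$ is the uncentered Hardy--Littlewood maximal operator for Lebesgue measure.
\item $\Sch$ is the Schwartz class. For $k\in\Sch$, we set $k_t(x):=t^{-n}k(x/t)$ and denote the Fourier transform by $\hat k$. Operators act on vector-valued functions componentwise.
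\end{itemize}

\section{Preliminaries}\label{sec:prelim}

From now on the coefficients are only assumed to be measurable, except in Lemma~\ref{lem:smooth}.

\subsection{Weighted Littlewood--Paley theory}

We use the following standard consequences of $W\in A_2$ (see \cite[Chapter 7]{Duo}). The weight $W^{-1}$ is in $A_2$ with the same constant, $W(\Rn)=\infty$, and
\begin{equation}\label{eq:doub}
W(B_{\kappa r}(x))\lesssim\kappa^{2n}\,W(B_r(x)),\qquad\kappa\ge1.
\end{equation}
We also use the classical weighted bounds for the maximal function and for square functions \cite{GR,Wi}.

\begin{lemma}\label{lem:LP}
Let $w\in A_2$, $k\in\Sch$ and $f\in L^2_w$. The following hold with constants depending only on $n$, $k$ and $[w]_{A_2}$.
\begin{enumerate}
\item[(i)] $\norm{\MM f}_{L^2_w}\le C\norm f_{L^2_w}$, and $\abs{k_t*f(x)}\le C\MM f(y)$ whenever $\abs{x-y}<t$. In particular, convolution with $k_t$ is bounded on $L^2_w$, uniformly in $t$.
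\item[(ii)] If $\int k=0$, then $\int_0^\infty\norm{k_t*f}_{L^2_w}^2\frac{dt}t\le C\norm f_{L^2_w}^2$.
\end{enumerate}
\end{lemma}

Fix real radial functions $\varphi,\psi\in\Sch$ with the following properties. The transform $\hat\varphi$ equals $1$ near the origin and is supported in $\{\abs\xi\le2\}$. The transform $\hat\psi$ is non-negative and supported in $\{4\le\abs\xi\le8\}$, and $\int_0^\infty\hat\psi(t\xi)\frac{dt}t=1$ for $\xi\ne0$. Set
\[
P_tf:=\varphi_t*f,\qquad Q_tf:=\psi_t*f.
\]
These operators commute with derivatives and map $L^2_W$ into $H^2_W$. By the support conditions,
\begin{equation}\label{eq:QP}
Q_sP_t=0\qquad\text{for }s\le t.
\end{equation}

We need two familiar properties of $Q_t$. First, for $f\in\Cc$,
\begin{equation}\label{eq:calderon}
\int_\varepsilon^{1/\varepsilon}Q_tf\,\frac{dt}t\longrightarrow f\quad\text{in }H^2_W\text{ as }\varepsilon\to0.
\end{equation}
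Indeed, the left side equals $\Phi_\varepsilon*f-\Phi_{1/\varepsilon}*f$ for some $\Phi\in\Sch$ with $\int\Phi=1$, so dominated convergence applies by Lemma~\ref{lem:LP}(i). Second,
\begin{equation}\label{eq:LP2}
\int_0^\infty\norm{Q_tF}^2\,\frac{dt}t\approx\norm F^2,\qquad F\in L^2_W.
\end{equation}
The upper bound is Lemma~\ref{lem:LP}(ii). The lower bound follows by duality from the upper bound in $L^2_{W^{-1}}$, because $\int F\bar G\,dx=c\iint Q_tF\,\overline{Q_tG}\,\frac{dx\,dt}t$ for $F,G\in\Cc$, by Plancherel's theorem.

The errors made in replacing $f$ by $P_tf$ will be measured by
\begin{equation}\label{eq:beta}
\beta_f(t):=t^{-1}\norm{f-P_tf}+t\norm{\nabla^2P_tf}.
\end{equation}

\begin{lemma}\label{lem:beta}
For $f\in H^1_W$, we have $\displaystyle\int_0^\infty\beta_f(t)^2\,\frac{dt}t\lesssim\norm{\nabla f}^2$.
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may assume that $f\in\Cc$. Let $k^j(y):=y_j\varphi(y)$. Since $f(x)-f(x-ty)=t\int_0^1y\cdot\nabla f(x-\theta ty)\,d\theta$, we have
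\[
\frac{f-P_tf}t=\sum_{j=1}^n\int_0^1k^j_{\theta t}*D_jf\,d\theta.
\]
Also $tD_iD_jP_tf=(D_i\varphi)_t*D_jf$. The kernels $k^j$ and $D_i\varphi$ are odd, so they have integral zero. Now apply Lemma~\ref{lem:LP}(ii), together with Minkowski's inequality in $\theta$ and the dilation invariance of $dt/t$.
\end{proof}

\subsection{A paraproduct estimate}

The next lemma is a weighted case of the Coifman--Meyer theorem \cite{CM} (see \cite{GT} for the weighted theory). We include the usual proof by tents \cite{FS}. Its only role is to bound the form of $L$.

\begin{lemma}\label{lem:para}
If $b$ is measurable, $\abs b\le W$, and $F,G\in\Cc$, then
\[
\int_0^\infty\Big|\int_{\Rn}b\,(Q_tF)(P_tG)\,dx\Big|\,\frac{dt}t\lesssim\norm F\,\norm G.
\]
\end{lemma}

\begin{proof}
The product $(Q_tF)(P_tG)$ is a Schwartz function whose Fourier transform is supported in $\{2\le t\abs\xi\le10\}$. Fix a radial $\eta\in\Sch$ with $\hat\eta(0)=0$ and $\hat\eta=1$ on $\{2\le\abs\xi\le10\}$. Then we may replace $b$ by $\eta_t*b$ in the inner integral. By the Cauchy--Schwarz inequality and \eqref{eq:LP2}, it suffices to prove that
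\begin{equation}\label{eq:embed}
\iint\abs{P_tG}^2\,d\mu\lesssim\norm G^2,\qquad\text{where }d\mu:=\abs{\eta_t*b(x)}^2\,\frac{dx\,dt}{W(x)\,t}.
\end{equation}

Let $\Omega$ be open with $W(\Omega)<\infty$, and set $d(x):=\dist(x,\Omega^c)$ and $T(\Omega):=\{(x,t):0<t\le d(x)\}$. For $(x,t)\in T(\Omega)$ and $d=d(x)$, the bound $\abs{\eta_t(z)}\lesssim t^{n+1}\abs z^{-2n-1}$ and \eqref{eq:doub} give
\[
\abs{\eta_t*(b\one_{\Omega^c})(x)}
\lesssim\sum_{k\ge0}\frac{t^{n+1}\,W(B_{2^{k+1}d}(x))}{(2^kd)^{2n+1}}
\lesssim\frac td\,\frac{W(B_d(x))}{d^n}
\lesssim\frac td\,\MM(W\one_\Omega)(x).
\]
We square this and integrate over $0<t\le d(x)$, and we apply Lemma~\ref{lem:LP}(ii) with $w=W^{-1}$ to $b\one_\Omega$. This gives
\[
\mu(T(\Omega))\lesssim\int_{\Rn}\big(\MM(W\one_\Omega)^2+\abs{b\one_\Omega}^2\big)\,W^{-1}\,dx\lesssim W(\Omega),
\]
where the last step uses Lemma~\ref{lem:LP}(i) with $w=W^{-1}$.

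By the pointwise bound in Lemma~\ref{lem:LP}(i), for each $\tau>0$ the set $\{(x,t):\abs{P_tG(x)}>C\tau\}$ is contained in $T(\{\MM G>\tau\})$. Hence
\[
\iint\abs{P_tG}^2\,d\mu\lesssim\int_0^\infty\tau\,W(\{\MM G>\tau\})\,d\tau\lesssim\norm G^2,
\]
which is \eqref{eq:embed}.
\end{proof}

\subsection{The form of \texorpdfstring{$L$}{L}}

\begin{lemma}\label{lem:form}
For $f,g\in\Cc$, we have $\abs{\pair{Lf}{g}}\lesssim\norm{\nabla f}\,\norm{\nabla g}$.
\end{lemma}

\begin{proof}
Write $g=(g-P_tg)+P_tg$ and apply \eqref{eq:id} to the pair $Q_tf$, $P_tg$:
\[
\pair{LQ_tf}{g}=\pair{LQ_tf}{g-P_tg}-\pair{Q_tf}{LP_tg}
+2\sum_{i,j=1}^n\int_{\Rn}a_{ij}W\,(Q_tD_jf)(P_tD_i\bar g)\,dx.
\]
By \eqref{eq:QP} we have $Q_tf=Q_t(f-P_tf)$, so Lemma~\ref{lem:LP}(i) gives
\[
\norm{Q_tf}+t^2\norm{\nabla^2Q_tf}\lesssim t\beta_f(t).
\]
In view of \eqref{eq:two}, the first two terms on the right are therefore bounded by $C\beta_f(t)\beta_g(t)$. Now integrate against $dt/t$. By \eqref{eq:calderon}, the left side gives $\pair{Lf}{g}$. The first two terms are controlled by Lemma~\ref{lem:beta}, and the last one by Lemma~\ref{lem:para} with $b=\lambda a_{ij}W$.
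\end{proof}

By Lemma~\ref{lem:form} and \eqref{eq:two}, the form $\pair{Lf}{g}$ extends from $\Cc$ to a sesquilinear form $\fa$ on $H^1_W$ with
\begin{equation}\label{eq:a}
\abs{\fa(f,g)}\lesssim\norm{\nabla f}\,\norm{\nabla g},\qquad\Rea\fa(f,f)\ge\lambda\norm{\nabla f}^2.
\end{equation}
So $\fa$ is densely defined, closed and sectorial. Let $L_W$ be the associated operator: $u\in\DD(L_W)$ and $L_Wu=h$ if and only if $u\in H^1_W$, $h\in L^2_W$, and $\fa(u,g)=\pair hg$ for all $g\in H^1_W$. Let $\Lt_W$ be its adjoint in $L^2_W$.

By the first representation theorem \cite[Chapter VI, Theorems 2.1 and 2.5]{Ka}, $\Lt_W$ is associated with the adjoint form, both operators are m-accretive, and both domains are dense subspaces of $H^1_W$. Both operators are injective: by \eqref{eq:a} an element of either kernel is constant, and $W(\Rn)=\infty$. Finally, the density of $\Cc$ in $H^2_W$ and in $H^1_W$ shows that
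\begin{equation}\label{eq:H2}
H^2_W\subset\DD(L_W),\qquad L_Wu=Lu\quad\text{for }u\in H^2_W.
\end{equation}

\begin{lemma}\label{lem:smooth}
If the coefficients are smooth, then $L_W$ is the operator $L$ with domain \eqref{eq:dom}. Consequently $\Lt_W=\Lt$.
\end{lemma}

\begin{proof}
By elliptic regularity and the strong maximum principle, $W$ is smooth and positive. Let $u\in\DD(L_W)$, and choose $u_k\in\Cc$ tending to $u$ in $H^1_W$. For real $\phi\in\Cc$,
\[
\int(L_Wu)\,\phi\,dx=\fa(u,\phi/W)=\lim_k\int(Lu_k)\,\phi\,dx=\int u\,L^*\phi\,dx.
\]
Thus $u\in\DD(L)$ and $Lu=L_Wu$.

Conversely, let $u\in\DD(L)$ and put $h:=u-(I+L_W)^{-1}(u+Lu)$. We must show that $h=0$. We have $h\in L^2_W$ and $h+Lh=0$, so $h$ is smooth. By taking real and imaginary parts we may assume that $h$ is real. Let $0\le\chi\le1$ be a cutoff function in $\Cc$, equal to $1$ on $B_R(0)$, with $\abs{\nabla\chi}^2+\abs{\nabla^2\chi}\lesssim R^{-2}$. Then
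\[
\chi h\,L(\chi h)=-(\chi h)^2+h^2\big(\chi L\chi+2A\nabla\chi\cdot\nabla\chi\big)-2h\,A\nabla\chi\cdot\nabla(\chi h).
\]
Integrating against $W$ and using \eqref{eq:two}, we obtain
\[
\norm{\chi h}^2+\lambda\norm{\nabla(\chi h)}^2\lesssim R^{-2}\norm h^2+R^{-1}\norm h\,\norm{\nabla(\chi h)}.
\]
By Young's inequality, $\norm{\chi h}\lesssim R^{-1}\norm h$. Letting $R\to\infty$ gives $h=0$.
\end{proof}

From here on we write $L$ and $\Lt$ for $L_W$ and $\Lt_W$.

\subsection{Square roots of accretive operators}

An m-accretive operator $T$ on a Hilbert space has a unique m-accretive square root. The space $\DD(T)$ is a core for $\sqrt T$, and the adjoint of $\sqrt T$ is the square root of the adjoint of $T$ \cite[Chapter V, \S3.11]{Ka}. We shall use McIntosh's quadratic estimate (see \cite{Mc} or \cite[Chapter 7]{H}), applied to the function $z^{1/2}(1+z)^{-1}$ and the vector $\sqrt T f$.

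\begin{lemma}\label{lem:Mc}
If $T$ is injective and m-accretive, then
\[
\int_0^\infty\norm{tT(I+t^2T)^{-1}f}^2\,\frac{dt}t\approx\norm{\sqrt T\,f}^2,\qquad f\in\DD(T),
\]
with absolute constants.\footnote{The uniformity in $T$ is automatic, since an orthogonal direct sum of injective m-accretive operators is again injective and m-accretive.}
\end{lemma}

\begin{remark}\label{rem:core}
Let $T$ be $L$ or $\Lt$. Then $\DD(T)$ is dense both in $H^1_W$ and in $\DD(\sqrt T)$ with its graph norm, and these are complete spaces continuously embedded in $L^2_W$. Hence, if $\norm{\sqrt T\,f}\approx\norm{\nabla f}$ on $\DD(T)$, then $\DD(\sqrt T)=H^1_W$ and the equivalence holds on all of $H^1_W$.
\end{remark}

\section{The Kato problem for \texorpdfstring{$L$}{L}}\label{sec:L}

This section is devoted to the following result.

\begin{theorem}\label{th:L}
We have $\DD(\sqrt L)=H^1_W$ and $\norm{\sqrt L\,f}\approx\norm{\nabla f}$ for all $f\in H^1_W$, with constants depending only on $n$, $\lambda$ and $[W]_{A_2}$.
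\end{theorem}

By Remark~\ref{rem:core} we may fix $f\in\DD(L)\subset H^1_W$. Set
\[
u_t:=(I+t^2L)^{-1}f,\qquad v_t:=u_t-P_tf,\qquad\alpha(t):=t^{-1}\norm{f-u_t}.
\]
Since $f-u_t=t^2L(I+t^2L)^{-1}f$, Lemma~\ref{lem:Mc} says that
\begin{equation}\label{eq:alpha}
\int_0^\infty\alpha(t)^2\,\frac{dt}t\approx\norm{\sqrt L\,f}^2.
\end{equation}
The theorem is the combination of Lemmas~\ref{lem:upper} and~\ref{lem:lower} below. Both rest on one energy estimate.

\subsection{Comparison of the resolvent with the mollifier}

\begin{lemma}\label{lem:energy}
For every $t>0$, we have $t^{-1}\norm{v_t}+\norm{\nabla v_t}\lesssim\beta_f(t)$.
\end{lemma}

\begin{proof}
Since $P_tf\in H^2_W$, \eqref{eq:H2} shows that $v_t\in\DD(L)$ and
\[
(I+t^2L)v_t=(f-P_tf)-t^2LP_tf=:r_t.
\]
By \eqref{eq:two} and \eqref{eq:beta}, $\norm{r_t}\lesssim t\beta_f(t)$. Pairing the equation with $v_t$ and using \eqref{eq:a}, we get
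\[
\norm{v_t}^2+\lambda t^2\norm{\nabla v_t}^2\le\norm{r_t}\,\norm{v_t}.
\]
Hence $\norm{v_t}\le\norm{r_t}$, and then $\lambda t^2\norm{\nabla v_t}^2\le\norm{r_t}^2$.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\norm{\sqrt L\,f}\lesssim\norm{\nabla f}$.
\end{lemma}

\begin{proof}
Since $f-u_t=(f-P_tf)-v_t$, Lemma~\ref{lem:energy} gives $\alpha(t)\lesssim\beta_f(t)$. Now use \eqref{eq:alpha} and Lemma~\ref{lem:beta}.
\end{proof}

\subsection{Averaging over scales}

\begin{lemma}\label{lem:lower}
We have $\norm{\nabla f}\lesssim\norm{\sqrt L\,f}$.
\end{lemma}

\begin{proof}
Let $s\le t$, and apply $\nabla Q_s$ to the decomposition $f=(f-u_t)+v_t+P_tf$. The last term disappears by \eqref{eq:QP}, so
\[
Q_s\nabla f=\nabla Q_s(f-u_t)+Q_s\nabla v_t.
\]
The operators $s\nabla Q_s$ are uniformly bounded on $L^2_W$ by Lemma~\ref{lem:LP}(i). Therefore
\[
\norm{Q_s\nabla f}^2\lesssim\Big(\frac ts\Big)^2\alpha(t)^2+\norm{Q_s\nabla v_t}^2.
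\]
Let $N>1$, and integrate over $t/N<s<t$. For the last term we enlarge the range of integration to $0<s<\infty$, and use \eqref{eq:LP2} and then Lemma~\ref{lem:energy}. This gives, with constants independent of $N$,
\[
\int_{t/N}^t\norm{Q_s\nabla f}^2\,\frac{ds}s\lesssim N^2\alpha(t)^2+\norm{\nabla v_t}^2\lesssim N^2\alpha(t)^2+\beta_f(t)^2.
\]
Now integrate against $dt/t$. By Tonelli's theorem and \eqref{eq:LP2}, the left side becomes
\[
(\log N)\int_0^\infty\norm{Q_s\nabla f}^2\,\frac{ds}s\approx(\log N)\,\norm{\nabla f}^2.
\]
The right side is controlled by \eqref{eq:alpha} and Lemma~\ref{lem:beta}. Thus
\[
(\log N)\,\norm{\nabla f}^2\le C_0N^2\norm{\sqrt L\,f}^2+C_0\norm{\nabla f}^2,
\]
where $C_0$ depends only on $n$, $\lambda$ and $[W]_{A_2}$. Since $\norm{\nabla f}<\infty$, the choice $\log N=C_0+1$ proves the lemma.
\end{proof}

\section{The Kato problem for \texorpdfstring{$\Lt$}{the normalized adjoint}}\label{sec:adj}

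It remains to transfer Theorem~\ref{th:L} to the adjoint.

\begin{theorem}\label{th:adj}
We have $\DD(\sqrt{\Lt})=H^1_W$ and $\norm{\sqrt{\Lt}\,f}\approx\norm{\nabla f}$ for all $f\in H^1_W$, with constants depending only on $n$, $\lambda$ and $[W]_{A_2}$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:core} we may assume that $f\in\DD(\Lt)$. Then $f\in H^1_W=\DD(\sqrt L)$. For $g\in\DD(L)$, \eqref{eq:a} and Theorem~\ref{th:L} give
\[
\abs{\pair{\sqrt L\,g}{\sqrt{\Lt}\,f}}=\abs{\pair{Lg}{f}}=\abs{\fa(g,f)}
\lesssim\norm{\nabla g}\,\norm{\nabla f}\lesssim\norm{\sqrt L\,g}\,\norm{\nabla f}.
\]
The functions $\sqrt L\,g$ with $g\in\DD(L)$ are dense in $L^2_W$. Indeed, $\DD(L)$ is a core for $\sqrt L$, and the range of $\sqrt L$ contains the range of $L$, which is dense because $\Lt$ is injective. Hence $\norm{\sqrt{\Lt}\,f}\lesssim\norm{\nabla f}$.

For the converse, we use \eqref{eq:a} and Theorem~\ref{th:L} once more:
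\[
\lambda\norm{\nabla f}^2\le\Rea\fa(f,f)=\Rea\pair{f}{\Lt f}=\Rea\pair{\sqrt L\,f}{\sqrt{\Lt}\,f}
\lesssim\norm{\nabla f}\,\norm{\sqrt{\Lt}\,f}.
\]
This proves Theorem~\ref{th:adj}, and with it Theorem~\ref{th:main}.
\end{proof}

\end{document}
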